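\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ddc}{\mathrm{dd}^c}
\newcommand{\hilb}{\operatorname{Hilb}}
\newcommand{\psh}{\operatorname{PSH}}
\newcommand{\ma}{\operatorname{MA}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{Geometric quantization of finite energy metrics\\ on big line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
We prove that on any big line bundle, the Mabuchi--Darvas distance $d_p$ between two metrics of finite $p$-energy is the limit of the rescaled distances between their $L^2$-norms, and that finite energy is necessary for the limit to be finite. This was known for ample line bundles, and for continuous metrics on big ones. We also determine the joint distribution of the relative eigenvalues and eigensections, and we quantize finite energy geodesics. The main tool is a bound for the number of large eigenvalues by the Monge--Amp\`ere mass of a sublevel set. As an application, we answer a question of Berman and Freixas i Montplet on adjoint bundles of semipositive line bundles, and show that its analogue for arbitrary big line bundles has a negative answer.

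\tableofcontents

\section{Introduction}

This paper determines the exact class of singular metrics on a big line bundle whose Mabuchi geometry can be recovered from $L^2$-norms of holomorphic sections. Let $X$ be a connected complex projective manifold of dimension $n$, with a smooth volume form $dV$ of unit mass. Let $L$ be a big line bundle on $X$ with a smooth metric $h$, and put
\[
\theta := c_1(L,h), \qquad n_k := \dim H^0(X,L^k).
\]

For $u \in \psh(X,\theta)$, let $\ma(u) := (\theta+\ddc u)^n/\vol(L)$ be the normalized non-pluripolar Monge--Amp\`ere measure \cite{BEGZ}. Let $V_\theta$ be the largest non-positive $\theta$-psh function. For $p \in [1,+\infty[$, the \emph{finite energy space} is
\[
\E^p := \Big\{ u \in \psh(X,\theta) : \int \ma(u) = 1, \quad \int |u-V_\theta|^p \ma(u) < +\infty \Big\}.
\]
It carries the complete geodesic \emph{Mabuchi--Darvas distance} $d_p$. This distance was constructed by Darvas \cite{Dar} for K\"ahler classes, by Di Nezza--Lu \cite{DL} for big and nef classes, and for big classes by Darvas--Di Nezza--Lu \cite{DDL2} when $p=1$ and by Gupta \cite{Gup} in general.

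By a \emph{weight} we mean a Borel function $f : X \to [-\infty,+\infty]$ such that $\{f<+\infty\}$ has positive measure. Its \emph{envelope} $P(f)$ is the largest $\theta$-psh function which is $\le f$ almost everywhere, cf.\ \cite{GLZ}. We put $P(f) \equiv -\infty$ if there is no such function. For continuous $f$ this is the usual envelope, and $P(f)=f$ for $\theta$-psh $f$. A weight also defines the possibly infinite $L^2$-norm $\hilb_k(f)$ on $H^0(X,L^k)$,
\[
\|s\|_{k,f}^2 := \int_X |s|^2 e^{-2kf}\, dV .
\]

Given Hermitian norms $H_0,H_1$ on a space of dimension $N$, choose a basis $s_j$ which is orthonormal for $H_0$ and orthogonal for $H_1$. The numbers $\lambda_j(H_0,H_1) := \log \|s_j\|_{H_1}$, listed in non-increasing order, define the distance
\[
d_p(H_0,H_1) := \Big( \frac1N \sum_j |\lambda_j(H_0,H_1)|^p \Big)^{1/p}.
\]
We declare it to be infinite if $H_1$ takes infinite values. Our main result is the following.

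\begin{thm}\label{thm_isom}
Let $p \in [1,+\infty[$, and let $f_0,f_1$ be weights with $P(f_0) \in \E^p$. Then $\hilb_k(f_0)$ is finite for every $k \ge 1$, and
\[
\lim_{k\to\infty} \frac{d_p(\hilb_k(f_0),\hilb_k(f_1))}{k}
=
\begin{cases}
d_p(P(f_0),P(f_1)) & \text{if } P(f_1) \in \E^p,\\
+\infty & \text{otherwise.}
\end{cases}
\]
In particular, the maps $\hilb_k$ are asymptotically isometric on the whole of $(\E^p,d_p)$.
\end{thm}

\begin{rem}
a) For continuous $f_0,f_1$, this is the theorem of Finski \cite[Theorem 1.1]{Fin1}. He states it for sup-norms, which is equivalent in that case, and extends it to a class of metrics with minimal singularities. He suggests in \cite[\S 2.6]{Fin1} that a finite energy version should hold. Such a version cannot use sup-norms, which are in general infinite on $\E^p$. Our proof does not use the results of \cite{Fin1}.

b) For ample $L$, the case of smooth positive metrics is due to Chen--Sun \cite{CS} and Berndtsson \cite{Bern}, and the case $f_0,f_1 \in \E^p$ to Darvas--Lu--Rubinstein \cite{DLR}. Envelopes defined by almost everywhere inequalities were brought into this subject, also for ample $L$, by Finski \cite{Fin2}.

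c) Let $E$ be the Monge--Amp\`ere energy, and for a Hermitian norm $H$ on $H^0(X,L^k)$ put $\mathcal{L}_k(H) := -\frac{1}{kn_k}\sum_j \lambda_j(\hilb_k(0),H)$. We show along the way that
\begin{equation}\label{eq_energy}
\lim_{k\to\infty} \mathcal{L}_k(\hilb_k(f)) = E(P(f)) \qquad \text{whenever } P(f) \in \E^1.
\end{equation}
For continuous $f$, this is the theorem of Berman--Boucksom \cite[Theorem A]{BB}, on which we rely.
\end{rem}

The distance only records the size of the eigenvalues. Our second result also tells where on $X$ the corresponding sections concentrate. Let $s_j$, $\lambda_j$ be as above for the pair $\hilb_k(f_0)$, $\hilb_k(f_1)$, and consider the probability measure on $X \times \R$
\[
\nu_k := \frac{1}{n_k} \sum_j \big( |s_j|^2 e^{-2kf_0} dV \big) \otimes \delta_{\lambda_j/k}.
\]
We write $u_i := P(f_i)$, and denote by $u_t$, $t \in [0,1]$, the weak geodesic from $u_0$ to $u_1$.

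\begin{thm}\label{thm_local}
Assume that $u_0,u_1 \in \E^p$, and put $w_t := P(\min\{u_0,u_1+t\})$, $t \in \R$. Then $\nu_k$ converges weakly to the unique probability measure $\nu$ such that, for all but countably many $t$ and all Borel sets $B \subset X$,
\begin{equation}\label{eq_nu}
\nu\big(B \times \left]-\infty,t\right[\big) = \ma(w_t)\big(B \cap \{u_0<u_1+t\}\big).
\end{equation}
The first marginal of $\nu$ is $\ma(u_0)$, and $\int |\lambda|^p d\nu(x,\lambda) = d_p(u_0,u_1)^p$. If $f_0$ is of class $C^2$, then $\nu = (\mathrm{Id},-\dot u_0)_* \ma(u_0)$.
\end{thm}

\begin{rem}
For continuous weights on a big line bundle, the two marginals of $\nu_k$ were known to converge separately, by Berman--Boucksom--Witt Nystr\"om \cite{BBW} and Chen--Maclean \cite{CM}. For ample $L$, the relation between the relative spectrum and $\dot u_0$ goes back to Berndtsson \cite{Bern}, and was made local, in terms of Toeplitz operators, by Finski \cite{Fin3,Fin2}. See also B\l ocki--Darvas \cite{BD} on the quantization of non-pluripolar measures.
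\end{rem}

We give two applications. The first is about geodesics. Let $H_{k,t}$ be the geodesic from $\hilb_k(f_0)$ to $\hilb_k(f_1)$, i.e., the norm with orthonormal basis $e^{-t\lambda_j}s_j$. Its Fubini--Study potential is
\[
\phi_{k,t} := \frac{1}{2k} \log \sum_j e^{-2t\lambda_j}|s_j|^2 .
\]

\begin{thm}\label{thm_geod}
If $u_0,u_1 \in \E^p$, then for every $t \in [0,1]$, as $k \to \infty$,
\[
\phi_{k,t} \to u_t \ \text{ in } L^1(X,dV), \qquad \frac1k\, d_p(H_{k,t},\hilb_k(u_t)) \to 0.
\]
\end{thm}

\begin{rem}
For ample $L$, geodesics were quantized by Phong--Sturm \cite{PS}, Berndtsson \cite{Bern} and Darvas--Lu--Rubinstein \cite{DLR}. For big $L$ and continuous $f_0,f_1$, Finski \cite{Fin1} proved convergence outside a pluripolar set. For a different approximation in the semipositive case, see \cite{CDF}.
\end{rem}

The second application is about twisted spaces of sections. The definitions above make sense on $H^0(X,L^k\otimes F)$ for any line bundle $F$ with a smooth metric, with $n_k$ replaced by the dimension of this space.

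\begin{thm}\label{thm_twist}
a) Assume that $V_\theta$ is bounded, for example that $L$ is big and semipositive. Then Theorems \ref{thm_isom}, \ref{thm_local} and formula (\ref{eq_energy}) hold on $H^0(X,L^k\otimes F)$ for every $F$.

b) For every $p \in [1,+\infty[$, there are a big line bundle $L$ on a threefold $X$ and $u_0,u_1 \in \E^p$ whose $L^2$-norms on $H^0(X,L^k\otimes K_X)$ are finite for all $k$, but satisfy
\[
\limsup_{k\to\infty} \frac{d_p(\hilb_k(u_0),\hilb_k(u_1))}{k} = +\infty.
\]
\end{thm}

\begin{rem}
Berman--Freixas i Montplet proved (\ref{eq_energy}) for ample $L$, $F=K_X$ and $f \in \E^1$, and asked in \cite[Remark 3.6]{BF} about the semipositive case. Hou \cite{Hou} settled it for bounded potentials. Part a) answers the question in full. Part b) shows that for general big line bundles it matters that Theorem \ref{thm_isom} is stated without a twist.
\end{rem}

Let us finally describe the idea of the proofs. In \cite{BF,DLR,Hou}, singular potentials are handled through the positivity of direct images of adjoint bundles. Theorem \ref{thm_twist}b) is an obstacle to this approach in the big case. We use instead the following non-asymptotic estimate, which resembles the Cwikel--Lieb--Rozenblum bound for Schr\"odinger operators.

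\begin{thm}\label{thm_count}
There is $C>0$ such that every continuous $g : X \to \R$ admits a positive sequence $\epsilon_k \to 0$ with the following property. Let $k \ge 1$, $t \ge \epsilon_k$ and $u \in \psh(X,\theta)$, $u \le g$. If every non-zero element of a subspace $U \subset H^0(X,L^k)$ satisfies $\|s\|_{k,u} > e^{kt}\sup_X |s|e^{-kg}$, then
\begin{equation}\label{eq_count}
\dim U \le C k^n \Big( 1 - \ma(u)\big(\{u \ge P(g)-t/4\}\big) \Big).
\end{equation}
\end{thm}

For $u$ of full mass, the bracket is the mass of the sublevel set $\{u<P(g)-t/4\}$. Integration in $t$ then bounds the distance between the norms by the energy of $u$. To prove (\ref{eq_count}), we map $X$ to a projective space so that its image passes near $\dim U$ different coordinate points. By Lelong's inequality, each of these points accounts for a fixed amount of volume. The comparison principle then transfers this volume to $\ma(u)$.

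Section \ref{sect_prel} contains the preliminaries. We prove Theorem \ref{thm_count} in Section \ref{sect_count}, and Theorems \ref{thm_isom}, \ref{thm_local} and \ref{thm_twist}a) in Section \ref{sect_quant}. Section \ref{sect_appl} contains the proofs of Theorems \ref{thm_geod} and \ref{thm_twist}b).

\medskip\noindent\textbf{Notation.}
We normalize $\ddc = \frac{\sqrt{-1}}{\pi}\partial\bar\partial$, so that $\frac1k\log|s|$ is $\theta$-psh for non-zero $s \in H^0(X,L^k)$. Tensor products carry the product metrics. For a tuple of sections $G=(G_i)$, we write $|G|^2 := \sum|G_i|^2$. For $s \in H^0(X,L^k\otimes F)$, we denote by $\|s\|^\infty_{k,v} \in [0,+\infty]$ the infimum of the constants $c$ with $|s| \le c\,e^{kv}$ on $X$. When $F$ is trivial and $g$ is continuous, the definition of the envelope gives
\begin{equation}\label{eq_max}
\|s\|^\infty_{k,g} = \|s\|^\infty_{k,P(g)}.
\end{equation}

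\section{Preliminaries on potentials and norms}\label{sect_prel}

Section \ref{sect_pp} states the results from pluripotential theory that we use. Section \ref{sect_norms} records two elementary facts about norms.

\subsection{Finite energy spaces and Mabuchi geometry}\label{sect_pp}

We first check that $P(f)$ is well defined. A weight $f$ is bounded above on a set of positive measure. Hence the $\theta$-psh functions lying below $f$ almost everywhere are uniformly bounded above, and by Choquet's lemma their regularized supremum is one of them. Note also that an inequality $\varphi \le \psi+g$, with $\varphi,\psi$ quasi-psh and $g$ continuous, holds everywhere once it holds almost everywhere. So $P(f)$ is the usual envelope for all the obstacles to which we apply (P3) below.

Let $u,v \in \psh(X,\theta)$. We say that $u$ has full mass if $\int\ma(u)=1$. This is so if $u$ has minimal singularities, i.e., if $u-V_\theta$ is bounded.

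\begin{itemize}
\item[(P1)] \cite[Proposition 1.4, Corollary 2.3]{BEGZ}. The measure $\ma(u)$ does not charge pluripolar sets and is local in the plurifine topology. For $\eta \in [0,1]$, we have $\ma(\eta u+(1-\eta)v) \ge \eta^n\ma(u)$. If $u$ has full mass, then $\ma(v)(\{u<v\}) \le \ma(u)(\{u<v\})$.

\item[(P2)] \cite[Lemma 4.5]{DDL3}. If $u \le v$, then $\one_{\{u=v\}}\ma(u) \le \one_{\{u=v\}}\ma(v)$.

\item[(P3)] \cite[Theorem 2.7]{DDL4}. If the usual envelope of a quasi-continuous function is not identically $-\infty$, then its Monge--Amp\`ere measure is carried by the set where it equals this function.

\item[(P4)] \cite[Theorem 2.6]{DDL4}. If $u_j,u$ have full mass and $u_j \to u$ uniformly or decreasingly, then $\int\chi\ma(u_j) \to \int\chi\ma(u)$ for every bounded quasi-continuous $\chi$.

\item[(P5)] \cite{DT}. If $g \in C^2(X)$ and $u \le g$, then $\one_{\{u=g\}}(\theta+\ddc u)^n = \one_{\{u=g\}}(\theta+\ddc g)^n$.
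\end{itemize}

A \emph{subgeodesic} is a family $v_t$, $t \in \left]0,1\right[$, such that $(x,z) \mapsto v_{\operatorname{Re} z}(x)$ is $\theta$-psh on the product of $X$ with a strip. The \emph{weak geodesic} $u_t$ is the largest subgeodesic whose upper limits at $t=0,1$ are at most $u_0,u_1$. It is convex in $t$, so $\dot u_0 := \lim_{t\to0+}(u_t-u_0)/t$ exists in $[-\infty,+\infty[$ wherever $u_0$ is finite. If $u_0,u_1 \in \E^p$, then $P(\min\{u_0,u_1\})$ and $u_t$ lie in $\E^p$, see \cite{DDL1} and \cite[\S 2]{Gup}.

The Monge--Amp\`ere energy of a potential with minimal singularities is
\[
E(u) := \frac{1}{(n+1)\vol(L)}\sum_{j=0}^n \int (u-V_\theta)\,(\theta+\ddc u)^j\wedge(\theta+\ddc V_\theta)^{n-j}.
\]
It extends monotonically to $\psh(X,\theta)$.

\begin{itemize}
\item[(P6)] \cite{BEGZ,DDL1,DDL2}. The energy is continuous along decreasing sequences and is finite exactly on $\E^1$. On $\E^1$ it is affine along weak geodesics and satisfies $E(u)-E(v) \ge \int(u-v)\ma(u)$. If $u \le v$ and $E(u)=E(v)>-\infty$, then $u=v$.

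\item[(P7)] \cite[\S 4]{Gup}. If $u_i=P(g_i)$ with smooth $g_i$, then $d_p(u_0,u_1)^p=\int|\dot u_0|^p\ma(u_0)$. For general $u_0,u_1 \in \E^p$ and smooth $g_i^j \searrow u_i$, we have $d_p(u_0,u_1)=\lim_j d_p(P(g_0^j),P(g_1^j))$. Moreover, $\int|u_0-u_1|^p\ma(u_0) \le C\,d_p(u_0,u_1)^p$, with $C$ independent of $u_0,u_1$.
\end{itemize}

We also need an observation of Darvas \cite[Lemmas 3.16, 3.17]{DarS}. For $u_0,u_1 \in \E^1$ and $w_t = P(\min\{u_0,u_1+t\})$, outside a pluripolar set,
\begin{equation}\label{eq_speed}
\{w_t=u_0\} = \{-\dot u_0 \le t\}.
\end{equation}
Indeed, $r \mapsto w_t-rt$ is a competing subgeodesic, so $\inf_{0<r<1}(u_r+rt) \ge w_t$. By Kiselman's minimum principle, this infimum is $\theta$-psh. It lies below $u_0$ and $u_1+t$, and so equals $w_t$. Convexity in $r$ now gives (\ref{eq_speed}).

\subsection{Relative spectra and a Bernstein--Markov inequality}\label{sect_norms}

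By the min-max principle, $\lambda_j(H_0,H_1)$ is monotone in $H_1$. To control the tails of the spectrum, we put, for $R \ge 0$,
\[
d_{p,R}(H_0,H_1) := \Big(\frac1N\sum_j \big(|\lambda_j(H_0,H_1)|-R\big)_+^p\Big)^{1/p}.
\]
By Horn's inequalities for the singular values of a product, see \cite[\S III.4]{Bh}, the vector $\lambda(H_0,H_2)$ is majorized by $\lambda(H_0,H_1)+\lambda(H_1,H_2)$. Applying the convex function $(|x|-R-R')_+^p$ and Minkowski's inequality, we get
\begin{equation}\label{eq_triangle}
d_{p,R+R'}(H_0,H_2) \le d_{p,R}(H_0,H_1)+d_{p,R'}(H_1,H_2).
\end{equation}
For $R=R'=0$, this is the triangle inequality for $d_p$.

The next lemma is a variant of the Bernstein--Markov inequalities in \cite{BBW,Fin2}.

\begin{lem}\label{lem_bm}
Let $f$ be a weight, let $g \ge P(f)$ be continuous, and let $\rho$ be bounded, measurable and almost everywhere positive. Then for any fixed $F$, uniformly in $s \in H^0(X,L^k\otimes F)$,
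\[
\|s\|^\infty_{k,g} \le e^{o(k)} \Big(\int |s|^2e^{-2kf}\rho\, dV\Big)^{1/2}.
\]
\end{lem}

\begin{proof}
Otherwise there are $\epsilon>0$ and, for infinitely many $k$, sections $s_k$ for which the integral is at most $1$, while $\varphi_k := \frac1k\log|s_k|$ satisfies $\sup(\varphi_k-g) \ge \epsilon$. For $\delta>0$, the set $\{\varphi_k>f+\delta\}$ has $\rho\,dV$-measure at most $e^{-2k\delta}$. By the Borel--Cantelli lemma, $\limsup\varphi_k \le f$ almost everywhere.

Along a subsequence, $\varphi_k-\sup\varphi_k$ converges in $L^1$ and almost everywhere to some $\varphi \in \psh(X,\theta)$, and $\sup\varphi_k \to c \in \left]-\infty,+\infty\right]$. Then $\varphi+c \le f$ almost everywhere. Hence $c$ is finite and $\varphi+c \le P(f) \le g$. Hartogs' lemma gives $\limsup_k \sup(\varphi_k-g) \le 0$, a contradiction.
\end{proof}

\section{Counting large eigenvalues}\label{sect_count}

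In this section we prove the following statement. By (\ref{eq_max}), it reduces to Theorem \ref{thm_count} when $F$ is trivial.

\begin{thm}\label{thm_count2}
For any $F$, Theorem \ref{thm_count} holds for the subspaces $U \subset H^0(X,L^k\otimes F)$ such that
\begin{equation}\label{eq_hyp}
\|s\|_{k,u} > e^{kt}\,\|s\|^\infty_{k,P(g)} \qquad \text{for all } s \in U\setminus\{0\}.
\end{equation}
Here $C$ and $\epsilon_k$ may also depend on $F$.
\end{thm}

Section \ref{sect_maps} prepares the geometric ingredients, and Section \ref{sect_pf_count} contains the proof.

\subsection{Projective maps attached to a potential}\label{sect_maps}

Fix a very ample line bundle $A$, a basis $(e_j)$ of its sections, and the metric on $A$ for which $\sum|e_j|^2=1$. Since $L$ is big, for some $m_0,m_1 \ge 1$ there are non-zero sections $\sigma_0$ of $L^{m_0}\otimes A^{-1}$ and $\sigma_1$ of $L^{m_1}\otimes F^{-1}$. We normalize them by $|\sigma_i| \le 1$.

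We use the Ohsawa--Takegoshi theorem in the following standard form, see \cite[proof of Theorem 14.21]{Dem}. For every sufficiently large integer $a$, there is $C_0>0$ such that for all $k \ge 1$, $w \in \psh(X,\theta)$ and $x \in X$, some section $b$ of $L^k\otimes F\otimes A^{a-1}$ satisfies
\begin{equation}\label{eq_ot}
|b(x)| = e^{kw(x)}, \qquad \|b\|_{k,w}^2 \le C_0.
\end{equation}

We fix such an $a$, so large that $A^a$ also has a non-zero section $\tau$ divisible by $\sigma_0\sigma_1$, and we rescale $\tau$ so that $|\tau| \le |\sigma_0\sigma_1|$. Put $m := am_0+m_1$ and $\sigma := \sigma_0^a\sigma_1$. Multiplication by $\sigma$ sends sections of $L^k\otimes F\otimes A^a$ to sections of $L^{k+m}$, and
\begin{equation}\label{eq_sigma}
|\tau|^a \le |\sigma| \le 1.
\end{equation}

\begin{lem}\label{lem_G}
There is $C_1>0$ such that for all $k \ge 1$ and $w \in \psh(X,\theta)$, some tuple $G$ of sections of $L^k\otimes F\otimes A^a$ defines a map birational onto its image and satisfies
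\[
|G| \ge e^{kw}, \qquad \int|G|^2e^{-2kw}dV \le C_1k^n.
\]
\end{lem}

\begin{proof}
Let $(b_i)$ be an orthonormal basis of the space of sections of $L^k\otimes F\otimes A^{a-1}$ with $\|b\|_{k,w}<+\infty$. It has $O(k^n)$ elements, and $C_0\sum|b_i|^2 \ge e^{2kw}$ by (\ref{eq_ot}). Take $G := (\sqrt{C_0}\,b_ie_j)_{i,j}$. The map is birational onto its image because $A$ is very ample.
\end{proof}

Let $\omega_{FS}$ be the Fubini--Study form in $c_1(\mathcal{O}(1))$. It is essential that the next bound depends neither on the degree of the variety nor on the ambient dimension.

\begin{lem}\label{lem_lelong}
Let $Y \subset \mathbb{P}^M$ be an irreducible subvariety of dimension $n$ containing a point $[Z]$ with $|Z_i|^2 \ge \frac45|Z|^2$. Then
\[
\int_{Y\cap\{|Z_i|^2>|Z|^2/2\}}\omega_{FS}^n \ge 16^{-n}.
\]
\end{lem}

\begin{proof}
In the affine chart $Z_i=1$, the region is the unit ball, and $Y$ contains a point $y$ with $|y| \le 1/2$. On the unit ball, $\omega_{FS} \ge \beta/4$, where $\beta := \frac{\sqrt{-1}}{2\pi}\partial\bar\partial|z|^2$. Lelong's inequality states that $\int_{Y\cap B(y,r)}\beta^n \ge r^{2n}$. We apply it with $r=1/2$.
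\end{proof}

\subsection{From eigenvalues to Monge--Amp\`ere mass}\label{sect_pf_count}

\begin{proof}[Proof of Theorem \ref{thm_count2}]
Subtracting the same constant from $g$ and $u$, we may assume $g \le 0$. Put $v := P(g)$, so that $u \le v \le 0$, and assume $r := \dim U \ge 1$. By (\ref{eq_hyp}), the norm $\|\cdot\|^\infty_{k,v}$ is finite on $U$. Below, $\delta_k$ is a positive sequence tending to $0$, which we enlarge finitely many times. It depends on $g$, but not on $u$, $t$ or $U$.

\emph{Step 1: reduction to minimal singularities.}
Let $u_j := \max\{u,v-j\}$. The norms $\|\cdot\|_{k,u_j}$ are finite on $U$ and increase to $\|\cdot\|_{k,u}$. By compactness of the unit sphere of $U$, (\ref{eq_hyp}) holds for $u_j$ when $j$ is large. For $j>t/4$, plurifine locality gives
\[
\ma(u_j)(\{u_j<v-t/4\}) = 1-\ma(u)(\{u \ge v-t/4\}).
\]
So we may assume that $u-v$ is bounded, and we must show $r \le Ck^n\ma(u)(\{u<v-t/4\})$.

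\emph{Step 2: inserting the factor $\tau$.}
Fix, once and for all, $q \ge 2$ such that $|\tau|^{-2/(q-1)}$ is integrable. Following a construction of Darvas--Di Nezza--Lu \cite[Lemma 4.3]{DDL3}, put
\[
w := P\big(v+q(u-v)\big).
\]
This potential has minimal singularities, and $w \le v$. The $\theta$-psh function $\frac1qw+(1-\frac1q)v$ is at most $u$. By (P3), it equals $u$ on a set which carries $\ma(w)$. On this set, $w-v=q(u-v)$, and $\ma(w) \le q^n\ma(u)$ by (P1) and (P2). Therefore
\begin{equation}\label{eq_wu}
\ma(w)(\{w<v-qt/4\}) \le q^n\ma(u)(\{u<v-t/4\}).
\end{equation}

Let $G$ be the tuple attached to $w$ by Lemma \ref{lem_G}, and put $\|s\|_G := \sup_{\{G\ne0\}}|\tau s|/|G|$. This is finite on $U$, because $|G| \ge e^{kw}$ and $v-w$ is bounded. Let $s \in U$ with $\|s\|^\infty_{k,v}=1$. Since $|s|e^{-kv} \le 1$, almost everywhere
\[
\big(|s|e^{-ku}\big)^q = \big(|s|e^{-kv}\big)^q e^{kq(v-u)} \le |s|e^{-kv}e^{kq(v-u)} \le |s|e^{-kw}.
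\]
With $C_2 := (\int|\tau|^{-2/(q-1)}dV)^{q-1}$, assumption (\ref{eq_hyp}) and H\"older's inequality give
\[
e^{2kqt} < \|s\|_{k,u}^{2q} \le C_2\int|\tau s|^2e^{-2kw}dV \le C_1C_2\,k^n\|s\|_G^2.
\]
By homogeneity, for a suitable $\delta_k$, we conclude that
\begin{equation}\label{eq_small}
|s| \le e^{k(v-qt+\delta_k)} \qquad \text{for all } s \in U \text{ with } \|s\|_G \le 4.
\end{equation}

\emph{Step 3: an interpolation basis.}
For a basis $s'_1,\dots,s'_r$ of $U$, consider on $\{G\ne0\}^r$ the function
\[
\Theta(x_1,\dots,x_r) := \frac{|\det(\tau s'_i(x_j))|}{|G(x_1)|\cdots|G(x_r)|}.
\]
It is bounded and not identically zero. Choose points $x_1,\dots,x_r$ at which it is at least half of its supremum. There is then a basis $s_1,\dots,s_r$ of $U$ with
\begin{equation}\label{eq_lagr}
s_i(x_j)=0 \ \text{ for } j \ne i, \qquad |\tau s_i(x_i)|=2|G(x_i)|.
\end{equation}
By Cramer's rule, $|\tau s_i(x)|/(2|G(x)|)$ is the factor by which $\Theta$ changes when $x_i$ is replaced by $x$. Hence $\|s_i\|_G \le 4$, and (\ref{eq_small}) applies to each $s_i$.

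Consider the tuple $S := (\tau s_1,\dots,\tau s_r,G)$, and define
\[
\psi := \frac{1}{k+m}\log|\sigma S| \in \psh(X,\theta), \qquad \Omega_i := \{|\tau s_i|^2>|S|^2/2\}.
\]
The sets $\Omega_i$ are pairwise disjoint. Let $\Omega$ be their union. The map $\Phi$ given by $S$ is birational onto its image, and $(k+m)(\theta+\ddc\psi)=\Phi^*\omega_{FS}$ on a Zariski open set. By (\ref{eq_lagr}), we have $|\tau s_i|^2=\frac45|S|^2$ at $x_i$. Applying Lemma \ref{lem_lelong} to the closure of the image, for each $i$, we get
\begin{equation}\label{eq_mass}
\ma(\psi)(\Omega) \ge \frac{r}{16^n(k+m)^n\vol(L)}.
\end{equation}

\emph{Step 4: the comparison principle.}
Since $w \le g$, we have $\int|G|^2e^{-2kg}dV \le C_1k^n$. Lemma \ref{lem_bm}, with $f=g$ and the twist $F\otimes A^a$, gives $|G| \le e^{k(g+\delta_k)}$. Also $|S|^2 \le (1+16r)|G|^2$ and $r=O(k^n)$. After enlarging $\delta_k$, we get $\psi \le g+\delta_k$, and so $\psi \le v+\delta_k$. For a lower bound we use $|S| \ge e^{kw}$, $w \le 0$ and (\ref{eq_sigma}). Altogether, on $X$,
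\begin{equation}\label{eq_psi}
w+\frac ak\log|\tau| \le \psi \le v+\delta_k .
\end{equation}

We now set $\epsilon_k := 8\delta_k$, so that $t \ge \epsilon_k$ implies $\delta_k \le qt/8$. On $\Omega_i$, by (\ref{eq_small}),
\[
e^{kw} \le |G| < |\tau s_i| \le |\tau|\,e^{k(v-7qt/8)}.
\]
Thus $v$ and $w$ are finite on $\Omega$, and there the difference $D := v-w$ satisfies $D \ge 7qt/8$ and $\frac1k\log|\tau| \ge -D$. By (\ref{eq_psi}), $\psi \ge v-(a+1)D$ on $\Omega$.

Put $\eta := \frac{1}{2(a+1)}$ and $\psi' := \eta\psi+(1-\eta)v$. Then $\psi' \le v+qt/8$ on $X$, while on $\Omega$
\[
\psi' \ge v-D/2 = w+D/2 \ge w+7qt/16.
\]
Consequently,
\[
\Omega \subset \{w<\psi'-3qt/8\} \subset \{w<v-qt/4\}.
\]
We apply the comparison principle (P1) on the middle set, and then (\ref{eq_wu}):
\[
\eta^n\ma(\psi)(\Omega) \le \ma(\psi')(\Omega) \le \ma(w)(\{w<v-qt/4\}) \le q^n\ma(u)(\{u<v-t/4\}).
\]
Together with (\ref{eq_mass}), this proves the theorem with $C=(32q(a+1)(m+1))^n\vol(L)$.
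\end{proof}

\begin{rem}
Let $t\to\infty$ in Theorem \ref{thm_count}. We find that for every $k$ and every $u \in \psh(X,\theta)$, the sections with $\|s\|_{k,u}<+\infty$ form a subspace of $H^0(X,L^k)$ of codimension at most $Ck^n(1-\int\ma(u))$.
\end{rem}

\section{Quantization of finite energy spaces}\label{sect_quant}

Here we prove Theorems \ref{thm_isom}, \ref{thm_local} and \ref{thm_twist}a) together. Accordingly, we assume throughout the section that \emph{either $F$ is trivial or $V_\theta$ is bounded}. All norms are taken on $W_k := H^0(X,L^k\otimes F)$, of dimension $N_k$. Section \ref{sect_appr} approximates singular weights by smooth ones and proves (\ref{eq_energy}). Section \ref{sect_joint} identifies the limit of $\nu_k$, and Section \ref{sect_dist} treats the distances.

\subsection{Approximation by smooth weights}\label{sect_appr}

For some $l$, both $L^l\otimes F$ and $L^l\otimes F^{-1}$ have non-zero sections. Hence $n_{k-l} \le N_k \le n_{k+l}$ for large $k$, and $N_k \sim \vol(L)k^n/n!$. Fix a non-zero section $e$ of $L^l\otimes F$, taking $l=0$ and $e=1$ if $F$ is trivial. The subspace $W'_k := e\cdot H^0(X,L^{k-l})$ has codimension $o(k^n)$ in $W_k$.

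Let $g$ be continuous and $v := P(g)$. Then there is $c>0$ such that
\begin{equation}\label{eq_two}
\|s\|^\infty_{k,v} \le e^{ck}\|s\|_{k,g} \ \text{ on } W_k, \qquad
\|s\|^\infty_{k,v} \le e^{o(k)}\|s\|_{k,g} \ \text{ on } W'_k.
\end{equation}
For trivial $F$, both bounds follow from (\ref{eq_max}) and Lemma \ref{lem_bm}. If $V_\theta$ is bounded, then so is $v$, and Lemma \ref{lem_bm} gives the first bound. For the second, write $s=es'$. Then $\|s\|^\infty_{k,v} \le C\|s'\|^\infty_{k-l,v} = C\|s'\|^\infty_{k-l,g}$ by (\ref{eq_max}), and we apply Lemma \ref{lem_bm} with $\rho=|e|^2$.

\begin{prop}\label{prop_appr}
Let $f$ be a weight with $u := P(f) \in \E^p$. Then $\hilb_k(f)$ is finite for all $k \ge 1$. Moreover, for every continuous $g \ge u$,
\[
\limsup_{k\to\infty}\frac{d_p(\hilb_k(g),\hilb_k(f))^p}{k^p} \le C_p\int(P(g)-u)^p\ma(u),
\]
where $C_p$ does not depend on $f$ or $g$.
\end{prop}

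\begin{proof}
Put $v := P(g)$. If $\|s\|_{k,u}=+\infty$, then by (\ref{eq_two}) the line spanned by $s$ satisfies (\ref{eq_hyp}) for all $t$. Since $u$ has full mass, this contradicts (\ref{eq_count}) for large $t$. Hence $\hilb_k(u)$ is finite, and so is $\hilb_k(f) \le \hilb_k(u)$.

By Lemma \ref{lem_bm}, we also have $\hilb_k(f) \ge e^{-o(k)}\hilb_k(g)$. By monotonicity of the relative spectrum, it therefore suffices to treat $f=u$.

Let $\lambda_j := \lambda_j(\hilb_k(g),\hilb_k(u)) \ge 0$. Let $U_t$ be spanned by those vectors of a common orthogonal basis for which $\lambda_j>kt$, and put
\[
M_k(t) := \dim U_t/N_k \le 1, \qquad \mu(t) := \ma(u)(\{u<v-t/8\}).
\]
If $t \ge 2c$, then $U_t$ satisfies (\ref{eq_hyp}) with $t/2$ in place of $t$, by (\ref{eq_two}). So Theorem \ref{thm_count2} gives $M_k(t) \le C'\mu(t)$ for all $t \ge 2c$ and all $k \ge k_0$, with $C'$ independent of $u$ and $g$. For any fixed $t>0$, the same argument applies to $U_t\cap W'_k$ for large $k$, and gives $\limsup_kM_k(t) \le C'\mu(t)$.

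The function $t^{p-1}\mu(t)$ is integrable, since $u \in \E^p$. So the first bound provides an integrable majorant, and Fatou's lemma yields
\[
\limsup_{k\to\infty}\frac{1}{N_k}\sum_j\Big(\frac{\lambda_j}{k}\Big)^p
= \limsup_{k\to\infty}\int_0^\infty pt^{p-1}M_k(t)\,dt
\le 8^pC'\int(v-u)^p\ma(u). \qedhere
\]
\end{proof}

Let smooth functions $g^j$ decrease to $u=P(f) \in \E^p$. Since $u \le P(g^j) \le g^j$, the envelopes $P(g^j)$ also decrease to $u$. Proposition \ref{prop_appr} and dominated convergence give
\begin{equation}\label{eq_appr}
\lim_{j\to\infty}\limsup_{k\to\infty}\frac1k\,d_p(\hilb_k(g^j),\hilb_k(f))=0.
\end{equation}
For continuous $g_0,g_1$ and $R \ge \sup|g_0-g_1|$, we have $d_{p,kR}(\hilb_k(g_0),\hilb_k(g_1))=0$. So if $P(f_0),P(f_1) \in \E^p$, then (\ref{eq_triangle}) and (\ref{eq_appr}) give the uniform integrability statement
\begin{equation}\label{eq_ui}
\lim_{R\to\infty}\limsup_{k\to\infty}\frac1k\,d_{p,kR}(\hilb_k(f_0),\hilb_k(f_1))=0.
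\end{equation}

\begin{proof}[Proof of (\ref{eq_energy})]
First let $f=g$ be continuous. For trivial $F$, this is \cite[Theorem A]{BB}, where sup-norms may be replaced by $L^2$-norms by Lemma \ref{lem_bm}. For general $F$, the numbers $\lambda_j(\hilb_k(0),\hilb_k(g))$ are $O(k)$. By interlacing, their sum changes by $o(k^{n+1})$ when both norms are restricted to $W'_k$. By Lemma \ref{lem_bm} with $\rho=|e|^2$, these restrictions agree with the untwisted norms on $H^0(X,L^{k-l})$ up to factors $e^{o(k)}$. So the limit is the same as for trivial $F$.

Now let $P(f) \in \E^1$. Since $|\mathcal{L}_k(H)-\mathcal{L}_k(H')| \le d_1(H,H')/k$, the claim follows from (\ref{eq_appr}), the continuous case, and the convergence $E(P(g^j)) \to E(P(f))$.
\end{proof}

\subsection{Joint distribution of eigenvalues and eigensections}\label{sect_joint}

We obtain the limit of $\nu_k$ by differentiating (\ref{eq_energy}). The argument combines the concavity method of \cite{BB,BBW} with the truncation of norms used in \cite{CM}.

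\begin{proof}[Proof of Theorem \ref{thm_local}, except for the moment formula]
Fix $t$ such that $\{u_0=u_1+t\}$ is null for $\ma(u_0)+\ma(u_1)$. This excludes only countably many values. Put $y := u_0-u_1-t$, which is defined outside a pluripolar set. By (P2) and (P3), $\ma(w_t)$ does not charge $\{y=0\}$, and
\begin{equation}\label{eq_mt}
\mu_t := \one_{\{y<0\}}\ma(w_t) = \one_{\{w_t=u_0\}}\ma(w_t) \le \ma(u_0).
\end{equation}

Let $\chi$ be continuous with $|\chi| \le 1$. Define the Hermitian norm $Q_{k,\epsilon}$ by
\[
\|s\|^2_{Q_{k,\epsilon}} := \|s\|^2_{k,f_0+\epsilon\chi}+\|s\|^2_{k,f_1+t},
\]
and put $\Lambda_k(\epsilon) := \mathcal{L}_k(Q_{k,\epsilon})$. The Gram determinant of $Q_{k,\epsilon}$ in the basis $s_j$ equals
\[
\frac{1}{N_k!}\int_{X^{N_k}}|\det(s_i(x_j))|^2\prod_j\big(e^{-2k(f_0+\epsilon\chi)}+e^{-2k(f_1+t)}\big)(x_j)\,dV(x_j).
\]
It is log-convex in $\epsilon$ by H\"older's inequality, so $\Lambda_k$ is concave. At $\epsilon=0$, the Gram matrix is diagonal with entries $1+e^{2(\lambda_j-kt)}$. Hence
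\begin{equation}\label{eq_der}
\Lambda_k'(0) = \int\frac{\chi(x)}{1+e^{2k(\lambda-t)}}\,d\nu_k(x,\lambda).
\end{equation}

Up to a factor $\sqrt2$, the norm $Q_{k,\epsilon}$ is the $L^2$-norm of the weight $\min\{f_0+\epsilon\chi,f_1+t\}$. The envelope of this weight equals $w_t$ for $\epsilon=0$. In general it is at least
\[
w^\epsilon := P(\min\{u_0+\epsilon\chi,u_1+t\}),
\]
and $|w^\epsilon-w_t| \le |\epsilon|$. In particular, these envelopes lie in $\E^1$. For $\epsilon>0$, concavity, (\ref{eq_energy}), (P6) and (P3) give
\[
\liminf_{k\to\infty}\Lambda'_k(0) \ge \frac{E(w^\epsilon)-E(w_t)}{\epsilon}
\ge \int\frac{\min\{y+\epsilon\chi,0\}-\min\{y,0\}}{\epsilon}\,\ma(w^\epsilon).
\]

For $\delta>0$, choose continuous $\alpha_\delta,\gamma_\delta : \R \to [0,1]$ as follows. The function $\alpha_\delta$ is $1$ on $\left]-\infty,-\delta\right]$ and $0$ on $[\delta,+\infty[$. The function $\gamma_\delta$ is $1$ on $[-\delta,\delta]$ and is supported in $[-2\delta,2\delta]$. For $\epsilon \le \delta$, the last integrand is at least $\chi\alpha_\delta(y)-2\gamma_\delta(y)$, which is bounded and quasi-continuous. Let $\epsilon\to0$ using (P4), and then let $\delta\to0$. We obtain $\liminf\Lambda'_k(0) \ge \int\chi\,d\mu_t$. The same holds for $-\chi$, so
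\begin{equation}\label{eq_derlim}
\lim_{k\to\infty}\Lambda'_k(0) = \int\chi\,d\mu_t.
\end{equation}

By (\ref{eq_ui}), the sequence $\nu_k$ is tight. Let $\nu$ be a limit point. If in addition $\nu(X\times\{t\})=0$, then (\ref{eq_der}) and (\ref{eq_derlim}) give (\ref{eq_nu}). This determines $\nu$, so $\nu_k\to\nu$. By (\ref{eq_mt}), the first marginal of $\nu$ is at most $\ma(u_0)$. Both are probability measures, so they are equal.

Finally, let $f_0 \in C^2(X)$. By (P3), $\ma(u_0)$ is carried by $\{u_0=f_0\}$, and hence so is $\mu_t$. By (P5), $\ma(w_t)$ and $\ma(u_0)$ agree on $\{w_t=u_0=f_0\}$. Therefore $\mu_t=\one_{\{w_t=u_0\}}\ma(u_0)$, and (\ref{eq_speed}) gives $\nu=(\mathrm{Id},-\dot u_0)_*\ma(u_0)$.
\end{proof}

\subsection{Quantization of distances}\label{sect_dist}

\begin{proof}[Proof of Theorem \ref{thm_isom} and of the moment formula]
The finiteness of $\hilb_k(f_0)$ is part of Proposition \ref{prop_appr}. Note that
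\[
k^{-p}\,d_p(\hilb_k(f_0),\hilb_k(f_1))^p = \int|\lambda|^p\,d\nu_k .
\]
If $u_0,u_1 \in \E^p$, then by (\ref{eq_ui}) this tends to $\int|\lambda|^pd\nu$. For smooth $f_0,f_1$, the limit is $\int|\dot u_0|^p\ma(u_0)$, which equals $d_p(u_0,u_1)^p$ by (P7). For general $f_0,f_1$, take smooth $g_i^j \searrow u_i$. The triangle inequality, (\ref{eq_appr}) and (P7) give
\[
\lim_{k\to\infty}\frac1k\,d_p(\hilb_k(f_0),\hilb_k(f_1)) = \lim_{j\to\infty}d_p(P(g_0^j),P(g_1^j)) = d_p(u_0,u_1).
\]
This proves the first case of Theorem \ref{thm_isom} and the moment formula in Theorem \ref{thm_local}.

For the second case, assume that $d_p(\hilb_k(f_0),\hilb_k(f_1))=O(k)$ along a subsequence. We must show that $u_1 \in \E^p$. After subtracting a constant from $f_1$, we may assume $u_1 \le -1$. By the first case and the triangle inequality, there is $K>0$ with $d_p(\hilb_k(0),\hilb_k(f_1)) \le Kk$ along the subsequence.

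Take smooth $g^j \le 0$ decreasing to $u_1$, with $g^j=-j$ if $u_1\equiv-\infty$, and put $v_j := P(g^j)$. By Lemma \ref{lem_bm}, for each $j$,
\[
\hilb_k(0) \le \hilb_k(g^j) \le e^{o(k)}\hilb_k(f_1).
\]
So $d_p(\hilb_k(0),\hilb_k(g^j)) \le Kk+o(k)$ along the subsequence. The first case gives $d_p(V_\theta,v_j) \le K$, and (\ref{eq_energy}) gives $E(v_j) \ge -K$. The latter bound excludes $u_1\equiv-\infty$, and shows by (P6) that $u_1 \in \E^1$. For $i \le j$, (P7) gives
\[
\int(V_\theta-v_i)^p\ma(v_j) \le \int(V_\theta-v_j)^p\ma(v_j) \le CK^p.
\]
Letting $j\to\infty$ by (P4), and then $i\to\infty$, we obtain $u_1 \in \E^p$.
\end{proof}

\section{Applications}\label{sect_appl}

Section \ref{sect_geod} deduces the quantization of geodesics. Section \ref{sect_ex} constructs the example of Theorem \ref{thm_twist}b).

\subsection{Quantization of finite energy geodesics}\label{sect_geod}

\begin{proof}[Proof of Theorem \ref{thm_geod}]
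Fix $t \in [0,1]$. The functional $\mathcal{L}_k$ is affine along $H_{k,t}$, and $E$ is affine along $u_t$. So $\mathcal{L}_k(H_{k,t}) \to E(u_t)$ by (\ref{eq_energy}). Recall that $e^{k\phi_{k,t}(x)}$ is the supremum of $|s(x)|$ over the unit ball of $H_{k,t}$.

Suppose that $g$ is continuous and that $\phi_{k,t} \le g+o(1)$ uniformly along a subsequence. Then $H_{k,t} \ge e^{-o(k)}\hilb_k(g)$, so all the numbers $\lambda_j(\hilb_k(g),H_{k,t})$ are at least $-o(k)$. Hence, along this subsequence,
\begin{equation}\label{eq_d1}
0 \le \frac1k\,d_1(\hilb_k(g),H_{k,t}) \to E(P(g))-E(u_t).
\end{equation}

We claim that $\phi_{k,t} \le g+o(1)$ along the full sequence for every continuous $g>u_t$. Take smooth $g_i^j \searrow u_i$, and let $v_t^j$ be the weak geodesic from $P(g_0^j)$ to $P(g_1^j)$. By Lemma \ref{lem_bm}, $\phi_{k,i} \le g_i^j+o(1)$ for $i=0,1$, and so $\phi_{k,i} \le P(g_i^j)+o(1)$. Since $\phi_{k,\bullet}$ is a subgeodesic, we get $\phi_{k,t} \le v_t^j+o(1)$. As $j\to\infty$, the geodesics $v^j_t \ge u_t$ decrease to a subgeodesic lying below $(1-t)u_0+tu_1$, and hence to $u_t$. By upper semicontinuity and compactness, $v_t^j<g$ for large $j$. This proves the claim.

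Now let $g$ decrease to $u_t$ in (\ref{eq_d1}), and use (\ref{eq_appr}) with $f=u_t$. We get $d_1(H_{k,t},\hilb_k(u_t))=o(k)$. By (\ref{eq_triangle}) and the definition of $H_{k,t}$,
\[
d_{p,2kR}(H_{k,t},\hilb_k(u_t)) \le d_{p,kR}(\hilb_k(f_1),\hilb_k(f_0))+d_{p,kR}(\hilb_k(f_0),\hilb_k(u_t)).
\]
So by (\ref{eq_ui}), the $p$-th powers of the rescaled relative eigenvalues of $H_{k,t}$ and $\hilb_k(u_t)$ are uniformly integrable. Therefore $d_p(H_{k,t},\hilb_k(u_t))=o(k)$.

It remains to prove the $L^1$-convergence. The functions $\phi_{k,t}$ are uniformly bounded above. No subsequence tends uniformly to $-\infty$, as we see from (\ref{eq_d1}) with $g$ a very negative constant. So they form a relatively compact family in $L^1$. Let $\phi \in \psh(X,\theta)$ be a limit point. The claim gives $\phi \le u_t$. By Hartogs' lemma, (\ref{eq_d1}) applies to every continuous $g \ge \phi$. Letting $g$ decrease to $\phi$, we get $E(\phi) \ge E(u_t)$. Hence $\phi=u_t$ by (P6).
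\end{proof}

\subsection{Failure of quantization for adjoint bundles}\label{sect_ex}

We use a threefold of the type introduced by Cutkosky \cite{Cut}, on which $V_\theta$ has the irrational Lelong number $\sqrt2$ along a divisor. Solutions of Pell's equation then give adjoint sections which are only barely square integrable.

\begin{proof}[Proof of Theorem \ref{thm_twist}b)]
Let $T$ be the square of an elliptic curve, with coordinate curves $T_1,T_2$ and diagonal $\Delta$. The line bundles $D := \mathcal{O}(T_1+T_2)$ and $N := \mathcal{O}(\Delta-2T_2)$ have intersection numbers
\[
(D\cdot D)=2, \qquad (D\cdot N)=0, \qquad (N\cdot N)=-4.
\]
Give them metrics with translation invariant curvature forms $\omega_D,\omega_N$. The form $x\omega_D+\omega_N$ is semipositive exactly for $x \ge \sqrt2$. For $k \ge 1$, the space $H^0(T,D^j\otimes N^k)$ has dimension $j^2-2k^2$ if $j>\sqrt2k$, and vanishes if $0 \le j<\sqrt2k$.

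Let $\pi : X \to T$ be the $\mathbb{P}^1$-bundle compactifying the total space of $D^{-1}$, with zero and infinity sections $S_0,S_\infty$. Let $\zeta$ be the tautological section of $\pi^*D^{-1}$, and put $y := \log|\zeta|$ and $L := \pi^*N\otimes\mathcal{O}(2S_\infty)$. For linear coordinates $z_1,z_2$ on $T$, the form $\Xi := \frac{d\zeta}{\zeta}\wedge dz_1\wedge dz_2$ is globally defined and has divisor $-S_0-S_\infty$. Hence
\begin{align*}
H^0(X,L^k) &= \bigoplus_{\sqrt2k<j\le2k}H^0(T,D^j\otimes N^k)\,\zeta^j,\\
H^0(X,L^k\otimes K_X) &= \bigoplus_{\sqrt2k<j<2k}H^0(T,D^j\otimes N^k)\,\zeta^j\,\Xi.
\end{align*}
In particular, $L$ is big, with $\vol(L)=6\int_{\sqrt2}^2(x^2-2)\,dx$. We give $L$ the smooth metric whose norm outside $S_\infty$ is the norm of $\pi^*N$ divided by $1+e^{2y}$. We give $K_X$ the metric induced by $dV$.

\emph{The potentials.}
For a convex function $\varphi : \R\to\R$ with slopes in $[\sqrt2,2]$, put $u_\varphi := \varphi(y)-\log(1+e^{2y})$. If $\varphi$ is smooth, then outside $S_0\cup S_\infty$,
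\begin{equation}\label{eq_push}
\begin{gathered}
\theta+\ddc u_\varphi = \omega_N+\varphi'\omega_D+\varphi''\,dy\wedge d^cy,\\
y_*(\theta+\ddc u_\varphi)^3 = 6\big((\varphi')^2-2\big)\varphi''\,dy.
\end{gathered}
\end{equation}
The first form is semipositive and $u_\varphi$ is bounded above, so $u_\varphi$ extends to a $\theta$-psh function on $X$. By smoothing, the same is true for non-smooth $\varphi$.

Let $\varphi_0 := \max\{\sqrt2y,2y\}$ and $u_0 := u_{\varphi_0}$. We claim that $u_0$ has minimal singularities. Apply Lemma \ref{lem_G} with $w=V_\theta$ and trivial $F$. The components of $\sigma G$ are sections of $L^{k+m}$, so they vanish along $S_0$ to order at least $\sqrt2k$. Since $|\sigma|e^{kV_\theta} \le |\sigma G|$ for every $k$, the generic Lelong number of $V_\theta$ along $S_0$ is at least $\sqrt2$. By Siu's decomposition, $V_\theta \le \sqrt2y+O(1)$ near $S_0$. As $u_0$ equals $\sqrt2y+O(1)$ near $S_0$ and is bounded elsewhere, the claim follows.

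Since $3(p+2)<2(2p+3)$, we can choose $\beta$ with
\begin{equation}\label{eq_beta}
\frac{3}{2p+3} < \beta < \frac{2}{p+2}.
\end{equation}
Let $\varphi_1$ be smooth and convex, equal to $\sqrt2y-|y|^\beta$ near $-\infty$ and of slope $2$ near $+\infty$. Put $u_1 := u_{\varphi_1}$. By (\ref{eq_push}), $u_1$ has full mass. As $y\to-\infty$, we have $|u_1-u_0|=|y|^\beta$, and the density in (\ref{eq_push}) is $O(|y|^{2\beta-3})$. The upper bound in (\ref{eq_beta}) therefore gives $u_1 \in \E^p$.

\emph{The norms.}
For non-zero $s \in H^0(T,D^j\otimes N^k)$, integration along the fibres gives
\[
\|s\zeta^j\Xi\|^2_{k,u_i} = c(s)\,I_i, \qquad I_i := \int_\R e^{2(jy-k\varphi_i(y))}dy,
\]
where $c(s)>0$ does not depend on $i$. Both integrals converge for $\sqrt2k<j<2k$. So both norms are finite on $H^0(X,L^k\otimes K_X)$.

Now let $(j,k)$ be one of the infinitely many positive solutions of $j^2-2k^2=1$. A non-zero $s$ then exists, and $\delta := j-\sqrt2k = (j+\sqrt2k)^{-1}$ lies in $[\frac{1}{4k},\frac{1}{2k}]$. Hence
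\[
I_0 = \frac{1}{2\delta}+\frac{1}{2(2k-j)} \le 3k.
\]
Put $Y := k^{2/(1-\beta)}$ and $\gamma := \frac{1+\beta}{1-\beta}$, so that $kY^\beta=Y/k=k^\gamma$. Integrating over $[-Y-1,-Y]$ only, we get for large $k$
\[
I_1 \ge e^{2kY^\beta-2\delta(Y+1)} \ge e^{k^\gamma-1}.
\]
Thus $\lambda_1(\hilb_k(u_0),\hilb_k(u_1)) \ge k^\gamma/4$ for large $k$ in this sequence. The space has dimension $O(k^3)$, so for some $c>0$,
\[
k^{-p}\,d_p(\hilb_k(u_0),\hilb_k(u_1))^p \ge c\,k^{p(\gamma-1)-3}.
\]
The exponent equals $\frac{2p\beta}{1-\beta}-3$, which is positive by the lower bound in (\ref{eq_beta}).
\end{proof}

\end{document}
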